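\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}

\begin{document}
\title{Scattering of Radial Solutions to Energy Subcritical Wave Equation below the Decay Rate $(5-p)/(p+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study radial finite-energy solutions of $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in $\Rm^3$, $3\le p<5$. They are known to scatter in the energy space if the initial energy is integrable against the weight $|x|^\kappa$ with $\kappa\ge\kappa_0(p)=\frac{5-p}{p+1}$. We prove scattering for all $\kappa>\kappa_*(p)$, where $\kappa_*(p)<\frac34\kappa_0(p)$ is explicit. In the cubic case the exponent drops from $1/2$ to about $0.346$. More generally, decay of the outward energy can replace part or all of the decay of the inward energy. The main step shows that an incoming wave of small amplitude passes through the outgoing wave without driving it away from the light cone, even when its energy is too large for a direct flux estimate.
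\end{abstract}

\section{Introduction}

\subsection{Background}

Let $3\le p<5$. We consider real-valued solutions of
\[
\left\{\begin{array}{ll}\partial_t^2u-\Delta u=-|u|^{p-1}u,&(x,t)\in\Rm^3\times\Rm;\\ (u,u_t)|_{t=0}=(u_0,u_1),\end{array}\right.\qquad(CP1)
\]
whose energy
\[
E=\int_{\Rm^3}\Big(\frac12|\nabla u_0|^2+\frac12|u_1|^2+\frac1{p+1}|u_0|^{p+1}\Big)dx
\]
is finite. These solutions are global and conserve $E$. We say that $u$ \emph{scatters} in the positive time direction if there is a finite-energy free wave $v$ with
\[
\lim_{t\to+\infty}\|(u-v,u_t-v_t)(\cdot,t)\|_{\dot H^1\times L^2}=0 .
\]
The natural goal of the radial theory is the following statement, which is open.

\begin{conjecture}\label{conj}
Every radial finite-energy solution to (CP1) scatters in both time directions.
\end{conjecture}

\noindent The available results need one of two additional hypotheses.

\paragraph{Data in the critical space} Dodson \cite{D1,D2} proved scattering in $\dot H^{s_p}\times\dot H^{s_p-1}$, $s_p=\frac32-\frac2{p-1}$, for all radial data in that space. A finite energy does not give the low-frequency control that this requires.

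\paragraph{Data with decaying energy} The other results assume
\begin{equation}\label{weighted}
\int_{\Rm^3}(1+|x|^\kappa)\Big(\frac12|\nabla u_0|^2+\frac12|u_1|^2+\frac1{p+1}|u_0|^{p+1}\Big)dx<\infty .
\end{equation}
\begin{itemize}
\item Without symmetry, the conformal conservation law treats $\kappa=2$ \cite{GV}. Yang \cite{Y} lowered the exponent, and Shen \cite{S4} reached $\kappa>\frac{5-p}2$ for $3<p<5$.
\item In the radial case Shen \cite{S1} showed that every finite-energy solution scatters outside each light cone. The rest of the energy, called retarded energy, lags behind the cone by at least $|t|^\beta$ for every $\beta<\beta_0=\frac{2(p-2)}{p+1}$. He deduced scattering for $\kappa>\kappa_0(p)=1-\beta_0=\frac{5-p}{p+1}$.
\item In \cite{S2} Shen included the endpoint $\kappa_0$ and showed that only the inward energy has to decay. Other dimensions and exponents are treated in \cite{S3,LS}.
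\end{itemize}
To our knowledge $\kappa_0$ is the smallest exponent obtained so far. It is remarked in \cite{S3} that the inward/outward energy theory does not lower it.

\subsection{Main Results}

Throughout the paper
\[
\theta=\frac{5(p+3)}{7p+1}\in\Big(\frac{10}9,\frac{15}{11}\Big],
\]
and $\kappa_*(p)$ is the root in $(0,1)$ of the quadratic equation
\begin{equation}\label{root}
(1-\kappa)(p+1-2\theta\kappa)=2(p-2).
\end{equation}

\begin{theorem}\label{main1}
Let $3\le p<5$ and $\kappa>\kappa_*(p)$. Every radial solution to (CP1) whose data satisfy \eqref{weighted} scatters in both time directions.
\end{theorem}

\begin{remark}
We have $\kappa_*(3)=\frac{37-\sqrt{709}}{30}\approx0.346$ and $\kappa_*(4)\approx0.141$, whereas $\kappa_0(3)=0.5$ and $\kappa_0(4)=0.2$. In general $\kappa_*<\frac34\kappa_0$. Indeed, substitution in \eqref{root} reduces this to $-28p^3+150p^2+264p-994>0$, and this polynomial is concave on $[3,5]$ and positive at both ends. For $p=3$, the data $u_0=(1+|x|^2)^{-0.42}$, $u_1=0$ are covered by Theorem \ref{main1}. They satisfy neither the hypothesis of \cite{S2} nor $u_0\in\dot H^{1/2}$.
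\end{remark}

We derive Theorem \ref{main1} from a result that treats the outward ($+$) and inward ($-$) energies of \cite{S1} separately. Their tails at time zero are
\[
\En_\pm(R)=\int_{|x|>R}\Big(\frac14\Big|\partial_ru_0+\frac{u_0}{|x|}\mp u_1\Big|^2+\frac{|u_0|^{p+1}}{2(p+1)}\Big)dx .
\]

\begin{theorem}\label{main2}
Let $3\le p<5$, and let $\kappa_-\in[0,1)$ and $\kappa_+\ge0$ satisfy
\begin{equation}\label{range}
(1-\kappa_-)(p+1-2\theta\kappa_+)<2(p-2).
\end{equation}
Let $u$ be a radial finite-energy solution to (CP1) such that
\[
\limsup_{R\to\infty}R^{\kappa_-}\En_-(R)<\infty,\qquad\liminf_{R\to\infty}R^{\kappa_+}\En_+(R)<\infty .
\]
Then $u$ scatters in the positive time direction.
\end{theorem}

For $\kappa_+=0$, condition \eqref{range} reads $\kappa_->\kappa_0$. This is the range of \cite{S2} without its endpoint, and any $\kappa_+>0$ allows a rate $\kappa_-<\kappa_0$. At the other extreme, $\kappa_-=0$, the inward kinetic energy is unrestricted.

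\begin{corollary}\label{cor}
A radial finite-energy solution scatters in the positive time direction if $\liminf_{R\to\infty}R^\kappa\En_+(R)<\infty$ for some $\kappa>\frac{5-p}{2\theta}$. For $p=3$ this means $\kappa>\frac{11}{15}$.
\end{corollary}

\begin{remark}
We neither prove nor disprove Conjecture \ref{conj}. Our argument needs a positive power of decay, and we do not claim that $\kappa_*$ is optimal.
\end{remark}

\subsection{The idea}

\paragraph{The gap} Put $w=ru$, $\tau=t-r$ and $s=t+r$. By \cite{S1}, the retarded energy is the limit of the flux through the cone $\tau=\mathrm{const}$ as $\tau\to+\infty$. It is therefore enough to show that the average flux over $0<\tau<T$ is small. Decay of the inward energy controls the part $s\lesssim T^{1/(1-\kappa_-)}$, and a pointwise bound controls the part $s\gg T^{1/\beta_0}$. The two parts overlap if $\kappa_->\kappa_0$. Our task is to fill the gap between them when $\kappa_-\le\kappa_0$.

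\paragraph{High-low decomposition} In the gap, the incoming wave $h(s)=w(-T,s)$ has too much energy for a flux estimate. Its amplitude is small, however, because its $L^{p+1}$ norm is controlled by $\En_+(T)$. Most of its energy therefore sits at high frequencies. We subtract that part and estimate the energy of the remainder. This is Bourgain's high-low method \cite{Bo}, used for wave equations in \cite{KPV,D1,D2}, applied here to data on a light cone. Our weighted multipliers are of the type used in \cite{DR,Y,S2}.

\paragraph{Phase correction} While crossing the strip $|\tau|<T$, a mode $e^{i\xi s}$ acquires a phase $\Theta/\xi$, where $\Theta$ is the integral of the linearized potential along the ray. This phase can be large. We include it by subtracting $U(\Theta(\tau,s),s)$, where $U$ solves the constant-coefficient equation $U_{\sigma s}=-U$ and $\Theta$ solves an ordinary differential equation involving $w$. This cancels the term that is linear in the incoming wave and contains no gain from its high frequency. Solution-dependent phases are familiar from geometric optics; see \cite{Br} for their use in a high-low scheme.

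\subsection{The Structure of This Paper}

Section 2 recalls what we need from \cite{S1} and gives three flux estimates. Section 3 constructs $U$. Section 4 contains the main estimate, and Section 5 proves the theorems.

\section{Preliminary Results}

\subsection{Notations}

We write $X\lesssim Y$ for $X\le CY$, with subscripts showing what $C$ may depend on. Let $F(w)=|w|^{p-1}w$ and $G(w)=|w|^{p+1}/(p+1)$. From now on $w=ru$ is regarded as a function of $(\tau,s)$. It solves
\begin{equation}\label{eqw}
w_{\tau s}=-aF(w),\qquad a=2^{p-3}(s-\tau)^{1-p}.
\end{equation}
On a characteristic rectangle in $\{r>0\}$, the function $w$ is the sum of an $H^1$ function of $\tau$, an $H^1$ function of $s$, and a double integral of the continuous function $-aF(w)$. This justifies integrating the identities
\begin{equation}\label{laws}
\partial_s\big(\tfrac12w_\tau^2\big)=-a\,\partial_\tau G(w),\qquad\partial_\tau\big(\tfrac12w_s^2\big)=-a\,\partial_sG(w)
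\end{equation}
against Lipschitz weights. With integrands evaluated at $t=0$,
\[
\En_+(R)=8\pi\int_R^\infty\big(\tfrac12w_\tau^2+aG(w)\big)dr,\qquad\En_-(R)=8\pi\int_R^\infty\big(\tfrac12w_s^2+aG(w)\big)dr .
\]
We shall also use the following inequality for $f\in H^1(J)$, where $J$ is a bounded interval:
\begin{equation}\label{GN}
\|f\|_\infty^{\frac{p+3}2}\lesssim_p\big(|J|^{-1}\|f\|_{p+1}^{p+1}\big)^{\frac{p+3}{2(p+1)}}+\|f\|_{p+1}^{\frac{p+1}2}\|f'\|_2 .
\end{equation}
To prove it, integrate the derivative of $|f|^{(p+3)/2}$ from a point where $|f|^{p+1}$ is at most its mean.

\subsection{Energy Flux and Retarded Energy}

Define the fluxes through forward and backward cones in $\{t\ge0\}$ by
\[
Q(\tau)=\int_{|\tau|}^\infty aG(w)\,ds,\qquad Q^*(s)=\int_{-s}^saG(w)\,d\tau .
\]

\begin{proposition}[Shen \cite{S1}]\label{shen}
Let $u$ be a radial solution to (CP1) with finite energy $E$.
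\begin{itemize}
\item[(a)] For all $s>0$ we have $\int_{-s}^sw_\tau^2\,d\tau+Q^*(s)\lesssim E$. Moreover $Q^*(s)\to0$ as $s\to+\infty$.
\item[(b)] The limit $Q_\infty=\lim_{\tau\to+\infty}Q(\tau)$ exists. If $Q_\infty=0$, then $u$ scatters in the positive time direction.
\end{itemize}
\end{proposition}

In the numbering of the arXiv version of \cite{S1}, part (a) consists of Proposition 4.5 and the sum of the two identities in Proposition 3.1. Part (b) is the time reversal of Theorem 1.2 and Remark 4.14, which identifies $8\pi Q_\infty$ with the retarded energy $E-\tilde E_+$.

\subsection{Three Flux Estimates}

\begin{lemma}[Exterior flux]\label{ext}
For $T>0$ we have $Q(-T)\lesssim_p\En_+(T)$.
\end{lemma}

\begin{proof}
Let $\rho=(1-\tau/s)^{p-1}$. On the triangle $\{-s\le\tau\le-T,\ s\le s_1\}$ we have $1\le\rho\le2^{p-1}$ and $\rho_s\le0$, and $\rho a$ does not depend on $\tau$. By \eqref{laws},
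\[
\partial_s\big(\tfrac12\rho w_\tau^2\big)+\partial_\tau\big(\rho aG(w)\big)=\tfrac12\rho_sw_\tau^2\le0 .
\]
Integrate over the triangle, drop the nonnegative term on $s=s_1$, and let $s_1\to\infty$.
\end{proof}

\begin{lemma}[Early times]\label{early}
If $S\ge4T>0$, then
\[
\int_{4T}^S\int_{-T}^TaG(w)\,d\tau ds+S\int_S^\infty|w_s(-T,s)|^2ds\lesssim_p\int_0^S\En_-(R)\,dR+TQ^*(4T).
\]
\end{lemma}

\begin{proof}
Let $\omega(s)=\min\{s,S\}$. By \eqref{laws},
\[
\partial_\tau\big(\tfrac12\omega w_s^2\big)+\partial_s\big(\omega aG(w)\big)=\Big(\omega'-\frac{(p-1)\omega}{s-\tau}\Big)aG(w).
\]
The factor in parentheses on the right is nonpositive for $\tau\ge-s$, since $p\ge3$. It is at most $-3/5$ when $\tau\ge-T$ and $4T\le s<S$. Integrate over $\{4T\le s\le s_1,\ -s\le\tau\le\tau_1\}$ for $\tau_1=T$ and for $\tau_1=-T$, and let $s_1\to\infty$. The boundary $s=4T$ contributes at most $4TQ^*(4T)$. The boundary $t=0$ contributes at most
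\[
\int_0^\infty\min\{r,S\}\big(\tfrac12w_s^2+aG(w)\big)dr=\frac1{8\pi}\int_0^S\En_-(R)\,dR .\qedhere
\]
\end{proof}

\begin{lemma}[Late times]\label{late}
If $S_1\ge4T$ and $0\le\tau\le T$, then
\[
\int_{S_1}^\infty aG(w)(\tau,s)\,ds\lesssim_p\En_+(T)+(ET)^{\frac{p+1}2}S_1^{2-p}.
\]
\end{lemma}

\begin{proof}
Proposition \ref{shen}(a) gives $|w(\tau,s)|\le|w(-T,s)|+C(ET)^{1/2}$. Both $a(\tau,s)$ and $a(-T,s)$ are comparable to $s^{1-p}$. Integrate and apply Lemma \ref{ext}.
\end{proof}

\section{High-Frequency Part of the Incoming Wave}

\subsection{A Decomposition}

The first lemma is a stopping-time decomposition of Calder\'on--Zygmund type.

\begin{lemma}\label{decomp}
Let $h\in H^1(\Rm)$ have compact support and let $\eps>0$. Then $h=g_1+k'$, where $g_1\in C_c^\infty$, $k\in H^2$, and
\[
\|k\|_\infty\le2\eps,\qquad\|g_1'\|_2\lesssim\eps^{-1}\|h\|_4^2+\|h\|_1,\qquad\|k'\|_q\lesssim\|h\|_q\quad(1\le q\le\infty).
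\]
\end{lemma}

\begin{proof}
Cover the support of $h$ by consecutive intervals $J_1,\dots,J_N$ such that $\int_{J_i}|h|=\eps$ for $i<N$, $\int_{J_N}|h|\le\eps$, and $|J_N|\ge1$. Let $s_i$ be the left end of $J_i$ and $c_i=\int_{J_i}h$. Fix a nonnegative $\psi\in C_c^\infty(0,1)$ with integral one, and put
\[
g_1(s)=\sum_i\frac{c_i}{|J_i|}\psi\Big(\frac{s-s_i}{|J_i|}\Big),\qquad k(s)=\int_{-\infty}^s(h-g_1).
\]
Then $k$ vanishes at the ends of each $J_i$, so $|k|\le2\eps$. H\"older's inequality gives $\|g_1\|_{L^q(J_i)}\lesssim\|h\|_{L^q(J_i)}$. Finally, $\int_{J_i}|g_1'|^2\lesssim c_i^2|J_i|^{-3}$. For $i=N$ the last quantity is at most $\|h\|_1^2$. For $i<N$ it is at most $\eps^{-2}\int_{J_i}h^4$, because $\eps^4\le|J_i|^3\int_{J_i}h^4$.
\end{proof}

\subsection{The Model Propagator}

Fix a real even function $\varphi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$. Given $\xi_0>0$, let $\mathbf P_\sigma$ be the Fourier multiplier in $s$ with symbol
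\[
\big(1-\varphi(\xi/\xi_0)\big)e^{i\sigma/\xi}.
\]
It preserves real-valued functions. Let $\mathbf M$ be the Hardy--Littlewood maximal operator.

\begin{lemma}\label{kernel}
Let $\Sigma>0$ and $\lambda=1+\Sigma/\xi_0$. For $0\le\sigma\le\Sigma$ and $f\in H^1(\Rm)$ we have, pointwise,
\[
|\mathbf P_\sigma f|+\xi_0|\partial_\sigma\mathbf P_\sigma f|\lesssim\lambda^{1/2}(\mathbf Mf^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\xi_j=2^j\xi_0$ and $\lambda_j=\Sigma/\xi_j$. Suppose that a symbol $m$ is supported in $|\xi|\le2\xi_j$, with $|m|\le\alpha$ and $|m'|\le\alpha d$. By Plancherel's theorem, its kernel satisfies $\int(1+y^2/d^2)|\check m(y)|^2dy\lesssim\alpha^2\xi_j$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{piece}
|\check m*f|\lesssim\alpha(\xi_jd)^{1/2}(\mathbf Mf^2)^{1/2}.
\end{equation}
Applied to $\varphi(\xi/\xi_0)$, this shows $|\mathbf P_0f|\lesssim(\mathbf Mf^2)^{1/2}$.

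For $j\ge1$ put $\varphi_j=\varphi(\xi/\xi_j)-\varphi(\xi/\xi_{j-1})$, and take $d=(1+\lambda_j)/\xi_j$. The symbol of $\mathbf P_\sigma-\mathbf P_0$ is the sum of the pieces $\varphi_j(e^{i\sigma/\xi}-1)$, for which we may take $\alpha\simeq\min\{1,\lambda_j\}$. The symbol of $\partial_\sigma\mathbf P_\sigma$ is the sum of the pieces $i\xi^{-1}\varphi_je^{i\sigma/\xi}$, for which we may take $\alpha\simeq\xi_j^{-1}$. Summing \eqref{piece} over $j$ proves both bounds.
\end{proof}

\section{A Transmission Estimate}

We now work in rescaled variables on a rectangle $[0,L]\times I$, where $I=[1,2^{n+1}]$. Let $w$ be continuous there, belong to $H^1$ on each line $\tau=\mathrm{const}$ and $s=\mathrm{const}$, and solve
\begin{equation}\label{model}
w_{\tau s}=-aF(w),\qquad a=2^{p-3}(s-b(\tau))^{1-p},
\end{equation}
where $b$ is affine and $|b|\le\frac14$. Then $a\simeq_ps^{1-p}$ and $|a_s|\lesssim_p1$. Since $(p-1)s/(s-b)\ge\frac85$, we also have
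\begin{equation}\label{mono}
\partial_s(s^{3/2}a)\le0 .
\end{equation}
Put $h=w(0,\cdot)$ and
\[
m_j=\frac1L\int_{2^j}^{2^{j+1}}\int_0^LaG(w)\,d\tau ds,\qquad0\le j\le n .
\]

\begin{proposition}\label{trans}
There is a constant $C_0=C_0(p)$ with the following property. Given $n\ge1$, $E_0>0$ and $\nu,\delta\in(0,\frac14]$, there is $\eta_0>0$ such that, if $0<\eta\le\eta_0$ and
\begin{gather}
\sup_{s\in I}\|w_\tau(\cdot,s)\|_2\le E_0,\qquad m_0\le1,\qquad\|h\|_{p+1}\le\eta,\label{H1}\\
\nu\le L\le\eta^{4\delta-2\theta},\qquad L\|h'\|_2^2\le\eta^{-4\theta},\label{H2}
\end{gather}
then
\[
m_j\le C_02^{-j/2}m_0+\eta^\delta\qquad(1\le j\le n).
\]
\end{proposition}

The proof occupies the rest of this section. Implicit constants may depend on $p,n,E_0,\nu,\delta$, and $\eta$ is taken small in terms of these quantities.

\subsection{Choice of Parameters}

Set
\[
\xi_0=L^{1/2}\eta^{\delta-1},\qquad\eps=\eta/\xi_0,\qquad\Sigma=\eta^{-\delta}L,\qquad\lambda=1+\Sigma/\xi_0,\qquad B=L^{\frac1{p+3}} .
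\]
By \eqref{H2} and $\theta>1$,
\[
\lambda\lesssim\eta^{1-\theta},\qquad L\eps\le\eta^{2-\theta+\delta},\qquad1\lesssim B\le\eta^{-\frac{2\theta}{p+3}} .
\]
Since $4\theta\le p+3$, we also have $\lambda\lesssim\eta^{-\theta(p-1)/(p+3)}$. Therefore
\begin{equation}\label{mu}
\mu:=L\eps\lambda^{1/2}\big(B^{p-2}+\lambda B^{\frac{p-3}2}\big)\lesssim\eta^{\,\delta+\frac52-\frac{3\theta}2-\frac{2\theta(p-2)}{p+3}}=\eta^\delta .
\end{equation}
The last equality is what determines $\theta$.

Extend $h$ to $\Rm$ by reflection and a cutoff. This increases its $L^q$ norms by at most a constant factor, and its support has bounded length. Write $h=g_1+k'$ as in Lemma \ref{decomp}, and define
\[
U(\sigma,\cdot)=\mathbf P_\sigma k',\qquad g=h-U(0,\cdot)=g_1+(1-\mathbf P_0)k' .
\]
The function $g$ is smooth. Since $\|h\|_q\lesssim\eta$ for $q\le p+1$,
\begin{equation}\label{g}
\|g'\|_2^2\lesssim\eps^{-2}\eta^4+\eta^2+\xi_0^2\eta^2\lesssim L\eta^{2\delta}.
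\end{equation}
The function $U$ is bounded and continuous on $\Rm^2$, and $U_\sigma=-\mathbf P_\sigma k$ is $C^1$. In particular
\[
U_{\sigma s}=-U .
\]
Let $U_*(s)=\sup_{0\le\sigma\le\Sigma}|U(\sigma,s)|$. Lemma \ref{kernel} and the maximal theorem give
\begin{equation}\label{U}
|U_\sigma|+\xi_0|U_{\sigma\sigma}|\lesssim\lambda^{1/2}\eps\quad(0\le\sigma\le\Sigma),\qquad\|U_*\|_q\lesssim_q\lambda^{1/2}\|h\|_q\quad(q>2).
\end{equation}

We claim that
\begin{equation}\label{Ustar}
\|U_*\|_{p+1}^{p+1}+L\|U_*\|_4^4+L\|U_*\|_{2p}^{2p}\lesssim\eta^{1/2}\le\eta^{2\delta}.
\end{equation}
The first two terms are bounded by constant multiples of $\eta^{(p+1)(3-\theta)/2}$ and $\eta^{6-4\theta}$. Both exponents exceed $\frac12$ because $\theta\le\frac{15}{11}$. For the third term, \eqref{GN} and \eqref{H2} give $\|h\|_\infty^{p+3}\lesssim\eta^{p+1-4\theta}/L$. With $\zeta=\frac{p-1}{p+3}\in[\frac13,\frac12)$ we obtain
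\[
L\|U_*\|_{2p}^{2p}\lesssim L^{1-\zeta}\lambda^p\eta^{p+1+\zeta(p+1-4\theta)}\lesssim\eta^{(1+\zeta)(p+1-2\theta)-p(\theta-1)} .
\]
The last exponent is at least $\frac43(p-\frac{19}{11})-\frac{4p}{11}\ge\frac{20}{33}$. This proves \eqref{Ustar}.

\subsection{The Phase Correction}

For each $s\in I$ let $\Theta(\cdot,s)$ solve
\[
\Theta_\tau=aF'\big(w(\tau,s)-U(\Theta,s)\big),\qquad\Theta(0,s)=0 .
\]
To see that $\Theta$ is well defined, write
\[
w(\tau,s)-U(\sigma,s)=g(s)+\big(w(\tau,s)-h(s)\big)-\int_0^\sigma U_\sigma(\sigma',s)\,d\sigma' .
\]
By \eqref{model}, $\partial_s(w-h)=-\int_0^\tau aF(w)\,d\tau'$. Hence $w-U$ is bounded and continuous, with continuous derivatives in $s$ and $\sigma$. As $F'\in C^1$, the solution $\Theta$ exists on $[0,L]$ and is $C^1$ in $(\tau,s)$. It is nonnegative because $F'\ge0$.

From now on $U$ and its derivatives are evaluated at $(\Theta(\tau,s),s)$. Define
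\[
z=w-U,\qquad V=aF'(z)=\Theta_\tau .
\]
Then $z(0,s)=g(s)$, the functions $z_s$ and $z_{s\tau}$ are continuous, and
\[
z_\tau=w_\tau-U_\sigma V .
\]
Using $U_{\sigma s}=-U$ we find
\begin{equation}\label{eqz}
z_{s\tau}+aF(z)=-\mathcal R,
\end{equation}
where
\[
\mathcal R=a\big[F(z+U)-F(z)-F'(z)U\big]+U_{\sigma\sigma}\Theta_sV+U_\sigma V_s .
\]

\subsection{The Energy Inequality}

Let $\chi(\tau)=2-\tau/L$, and put
\[
Y(s)=\int_0^L\chi\,s^{3/2}aG(z)\,d\tau,\qquad Z(s)=\|z_s(\cdot,s)\|_2 .
\]
In this subsection $s$ is fixed and norms are taken in $\tau\in[0,L]$. Multiply \eqref{eqz} by $\chi s^{3/2}z_s$ and integrate in $\tau$. The boundary term at $\tau=L$ is nonnegative, so \eqref{mono} gives
\begin{equation}\label{energy}
s^{-3/2}Y'+\frac{Z^2}{2L}\le|g'|^2+2\|\mathcal R\|_2Z .
\end{equation}

\begin{lemma}\label{diff}
Fix $C_2>0$, and allow the implicit constants and the smallness of $\eta$ to depend on it. At any $s\in I$ with $Y(s)\le C_2L$ we have $\Theta(\cdot,s)\le\Sigma$ and
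\[
Y'(s)\le C\big(|g'(s)|^2+L^2U_*(s)^4+L^2U_*(s)^{2p}+\mu^2\big).
\]
\end{lemma}

\begin{proof}
By assumption $\|z\|_{p+1}^{p+1}\lesssim L$. Since $2(p-2)\le p+1$, H\"older's inequality gives
\begin{equation}\label{holder}
\||z|^{p-1}\|_1\lesssim L,\qquad\||z|^{p-2}\|_2\lesssim L^{1/2},\qquad\||z|^{p-1}\|_2\lesssim L^{1/2}\|z\|_\infty^{\frac{p-3}2}.
\end{equation}
In particular $\Theta\le\|V\|_1\lesssim L$. Thus $\Theta\le\Sigma$ for small $\eta$, so \eqref{U} applies and $|U|\le U_*$.

Next, $\|z_\tau\|_2\lesssim1+\lambda^{1/2}\eps L^{1/2}\|z\|_\infty^{(p-3)/2}$. By \eqref{GN},
\[
\|z\|_\infty^{\frac{p+3}2}\lesssim1+L^{1/2}+L\eps\lambda^{1/2}\|z\|_\infty^{\frac{p-3}2}.
\]
Here $L\eps\lambda^{1/2}\lesssim\mu\lesssim1$ and $L\ge\nu$, so $\|z\|_\infty\lesssim B$.

We have $|V_s|\lesssim|z|^{p-1}+|z|^{p-2}|z_s|$ and $\Theta_s=\int_0^\tau V_s\,d\tau'$. Hence \eqref{holder} gives
\[
\|V\|_2\lesssim L^{1/2}B^{\frac{p-3}2},\qquad\|V_s\|_2\lesssim B^{p-2}(L^{1/2}+Z),\qquad\|\Theta_s\|_\infty\lesssim L^{1/2}(L^{1/2}+Z).
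\]
By Taylor's formula, the first term of $\mathcal R$ is $O(|z|^{p-2}U_*^2+U_*^p)$. Combining these bounds with \eqref{U} and $L/\xi_0\le\lambda$, we get
\[
\|\mathcal R\|_2\lesssim L^{1/2}(U_*^2+U_*^p)+\frac\mu L(L^{1/2}+Z).
\]
Therefore
\[
2\|\mathcal R\|_2Z\le\frac{Z^2}{4L}+4L\|\mathcal R\|_2^2\le\Big(\frac14+C\mu^2\Big)\frac{Z^2}L+C\big(L^2U_*^4+L^2U_*^{2p}+\mu^2\big).
\]
By \eqref{mu}, the term containing $Z^2$ is absorbed by the left side of \eqref{energy} when $\eta$ is small.
\end{proof}

\subsection{Proof of Proposition \ref{trans}}

Choose $s_0\in[1,2]$ such that
\[
\frac1L\int_0^LaG(w)(\tau,s_0)\,d\tau+U_*(s_0)^{p+1}\le m_0+\|U_*\|_{p+1}^{p+1}\le2 .
\]
On the line $s=s_0$, as long as $\Theta\le\Sigma$ we have $|z|\le|w|+U_*(s_0)$, and hence
\[
\Theta\lesssim\int_0^L(|w|+2)^{p-1}d\tau\lesssim L .
\]
For small $\eta$ this bound is less than $\Sigma$. By continuity, $\Theta(\tau,s_0)\le\Sigma$ for all $\tau\in[0,L]$. It follows that
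\[
Y(s_0)\le C_1L\big(m_0+\|U_*\|_{p+1}^{p+1}\big)\le2C_1L,
\]
where $C_1$ depends only on $p$.

Apply Lemma \ref{diff} with $C_2=3C_1$. If $Y\le3C_1L$ on $[s_0,s]$, then \eqref{mu}, \eqref{g} and \eqref{Ustar} give
\begin{equation}\label{Y}
Y(s)\le C_1Lm_0+CL\eta^{2\delta}.
\end{equation}
The right side is less than $2C_1L$ for small $\eta$. By continuity, \eqref{Y} and $\Theta\le\Sigma$ hold for all $s\in[s_0,2^{n+1}]$. For these $s$ we have $G(w)\le2^p(G(z)+G(U_*))$, so
\[
\frac1L\int_0^LaG(w)\,d\tau\le2^ps^{-3/2}\frac{Y(s)}L+CU_*(s)^{p+1}.
\]
Integrating over $[2^j,2^{j+1}]$ gives $m_j\le2^pC_12^{-j/2}m_0+C\eta^{2\delta}$. This proves the proposition with $C_0=2^pC_1$.\qed

\section{Scattering with Slowly Decaying Initial Data}

Let $u$ satisfy the hypotheses of Theorem \ref{main2}. We return to the original variables of Section 2. If $\kappa_->0$, we decrease it slightly while keeping \eqref{range}. In all cases we may then assume
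\[
\En_-(R)=o(R^{-\kappa_-}).
\]
Let $T\to\infty$ along a sequence on which $\En_+(T)\lesssim T^{-\kappa_+}$. Fix $\nu\in(0,\frac14]$ and set
\[
S=4T^{1/(1-\kappa_-)},\qquad S_1=(T/\nu)^{1/\beta_0}.
\]
Since $\beta_0<1$, both are at least $4T$ for large $T$. We estimate
\[
\int_0^TQ(\tau)\,d\tau=\int_0^T\int_\tau^\infty aG(w)\,ds\,d\tau
\]
by splitting the range of $s$ at $S$ and $S_1$.

\subsection{Early and Late Times}

We have $\int_0^{2S}\En_-(R)\,dR=o(S^{1-\kappa_-})=o(T)$ and $Q^*(4T)=o(1)$. Lemma \ref{early}, applied with $2S$ and with $S$, gives
\begin{equation}\label{start}
\int_{4T}^{2S}\int_{-T}^TaG(w)\,d\tau ds=o(T),\qquad S\int_S^\infty|w_s(-T,s)|^2ds=o(T).
\end{equation}
The region $s\le4T$ contributes at most $\int_0^{4T}Q^*(s)\,ds=o(T)$. Thus
\begin{equation}\label{part1}
\int_0^T\int_\tau^SaG(w)\,ds\,d\tau=o(T).
\end{equation}
Since $S_1^{2-p}=(\nu/T)^{(p+1)/2}$, Lemma \ref{late} gives
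\begin{equation}\label{part2}
\int_0^T\int_{S_1}^\infty aG(w)\,ds\,d\tau\lesssim_p(E\nu)^{\frac{p+1}2}T+o(T).
\end{equation}

\subsection{Intermediate Times}

If $\kappa_+=0$, then \eqref{range} implies $S_1<S$ for large $T$, and no region remains. So assume $\kappa_+>0$ and $S\le S_1$. Fix $n$ with $C_02^{-n/2}\le\frac12$, and put
\[
M_j=\frac1{2T}\int_{2^jS}^{2^{j+1}S}\int_{-T}^TaG(w)\,d\tau ds .
\]
By \eqref{start}, $M_0=o(1)$.

Let $i\ge0$ be an integer with $R=2^{in}S\le S_1$. Define
\[
A=R^{\beta_0/2},\qquad L=2T/A^2,\qquad\tilde w(\tau,s)=A^{-1}w(A^2\tau-T,Rs).
\]
Since $A^{p+1}=R^{p-2}$, the function $\tilde w$ solves \eqref{model} on $[0,L]\times I$ with $b=(A^2\tau-T)/R$, and $|b|\le T/R\le\frac14$. Its quantities $m_j$ equal $M_{in+j}$. We check the other hypotheses of Proposition \ref{trans}, writing $h=\tilde w(0,\cdot)$.

\begin{itemize}
\item The rescaling preserves $\int w_\tau^2\,d\tau$. By Proposition \ref{shen}(a), we may take $E_0=CE^{1/2}$.
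\item It also preserves $\int aG(w)\,ds$. Lemma \ref{ext} gives
\[
\|h\|_{p+1}\le\eta:=CT^{-\kappa_+/(p+1)},
\]
where $C$ is independent of $T$ and $i$.
\item Let $L_0=2TS^{-\beta_0}$. Then $\nu\le L\le L_0\lesssim T^{1-\beta_0/(1-\kappa_-)}$. Condition \eqref{range} is equivalent to
\[
1-\frac{\beta_0}{1-\kappa_-}<\frac{2\theta\kappa_+}{p+1}.
\]
Hence there is a fixed $\delta\in(0,\frac14]$ such that $L_0\le\eta^{4\delta-2\theta}$ for large $T$.
\item By \eqref{start}, $\|h'\|_2^2\le R^{1-\beta_0}T/S$ for large $T$. Since $\beta_0\ge\frac12$,
\[
L\|h'\|_2^2\le LL_0(R/S)^{1-\beta_0}\le LL_0(R/S)^{\beta_0}=L_0^2\le\eta^{-4\theta}.
\]
\end{itemize}

For large $T$, Proposition \ref{trans} therefore shows that $M_{in}\le1$ implies
\[
M_{(i+1)n}\le\tfrac12M_{in}+\eta^\delta,\qquad M_{in+j}\le C_0M_{in}+\eta^\delta\quad(1\le j\le n).
\]
By induction, $M_{in}\le2^{-i}M_0+2\eta^\delta\le1$ for every $i$ with $2^{in}S\le S_1$. There are $O(\log T)$ such indices, and $\eta$ is a negative power of $T$ up to a constant. Summing gives
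\begin{equation}\label{part3}
\frac1T\int_0^T\int_S^{S_1}aG(w)\,ds\,d\tau\lesssim M_0+\eta^\delta\log T=o(1).
\end{equation}

\subsection{Completion of the Proof}

Adding \eqref{part1}, \eqref{part2} and \eqref{part3}, we obtain
\[
Q_\infty=\lim_{T\to\infty}\frac1T\int_0^TQ(\tau)\,d\tau\lesssim_p(E\nu)^{\frac{p+1}2}.
\]
Since $\nu$ is arbitrary, $Q_\infty=0$. By Proposition \ref{shen}(b), $u$ scatters in the positive time direction. This proves Theorem \ref{main2}, and Corollary \ref{cor} is its case $\kappa_-=0$.

For Theorem \ref{main1} we may assume $\kappa_*<\kappa<1$. Then \eqref{range} holds with $\kappa_-=\kappa_+=\kappa$. An integration by parts gives
\[
\En_+(R)+\En_-(R)=\int_{|x|>R}\Big(\frac12|\nabla u_0|^2+\frac12|u_1|^2+\frac{|u_0|^{p+1}}{p+1}\Big)dx-2\pi R|u_0(R)|^2 .
\]
Thus \eqref{weighted} implies $\En_\pm(R)\lesssim R^{-\kappa}$. Theorem \ref{main2} applies to $u(x,t)$ and to $u(x,-t)$, which gives scattering in both time directions.\qed

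\end{document}
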